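\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{The Hesse pencil and the O'Nan group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a computer-free existence proof for the O'Nan sporadic simple group,
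its triple cover and its outer automorphism. The triple cover is obtained as
the stabilizer of two explicit alternating trilinear forms in $45$ variables
in characteristic seven. The forms are built from the determinant and two
cubics of the Hesse pencil. They are invariant under the Valentiner group and
under an involution exchanging two tensor factors. Their contractions determine
the centralizers of elements of orders three and two. From these we prove that
the quotient by the scalars is simple and contains a subgroup
$4^3{\cdot}L_3(2)$ of odd index, the hypothesis from which O'Nan derived the
order $460\,815\,505\,920$. The classification of finite simple groups is
not used.
\end{abstract}

\section{Introduction}
We study a pair of alternating trilinear forms on a $45$-dimensional space,
with coefficients in $\F_7$. Their stabilizer is the triple cover of the
O'Nan group, and the calculations that show this are short enough to be
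printed and checked by hand.

Our starting point is H\"ohn's treatment of the Rudvalis group \cite{HohnRu}.
There an explicit object carries a visible group and one further involution,
and the simple group is then recovered from the object. Models of this kind
for all sporadic groups are an aim of his constructive atlas. The O'Nan group
is singled out in \cite[\S12]{HohnAtlas}, following a 2025 account by Lee, as
a group for which no computer-free construction was known.

O'Nan found the group as a possible exception in a characterization by Sylow
$2$-subgroups, and determined its order and local structure on the assumption
that it exists \cite{ONan}. Sims constructed it by computer; see
\cite{Andrilli}. The later constructions of Ryba \cite{Ryba}, Soicher
\cite{Soicher}, and Jansen and Wilson \cite{JW} also use machine computation.
The closest to ours is Ryba's, to whom the $45$-dimensional representation
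in characteristic seven is due. We claim no novelty for that representation
or for the fact that it has a cubic invariant. What is new is a closed formula
and a proof by hand.

\paragraph{Notation.}
The field $k$ is an algebraic closure of $\F_7$, and $\mu_3=\la\omega\ra$ is
its group of cube roots of unity. The indices $\ep,\delta\in\{+,-\}$ also
stand for $\pm1$. A cubic polynomial is identified with the symmetric
trilinear form of which it is the diagonal. A wedge product of three
coordinates has value $1$ on the corresponding basis vectors. Group names
follow \cite{ATLAS}.

Let $T$ have basis $v_0,v_+,v_-$ and coordinates $u_0,u_+,u_-$. Let $W$ have
basis $\gamma,\alpha_+,\alpha_-,\beta_+,\beta_-$ and coordinates
$c,a_+,a_-,b_+,b_-$. Choose $\theta,\rho\in\{2,-2\}\subset k$, so that
$\theta^2=\rho^2=-3$, and put $\eta=-2\rho/\theta$. Define
\begin{equation}\label{eq:pieces}
\begin{gathered}
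 D=u_0\wedge u_+\wedge u_-,\qquad
 p_\ep=3u_0^2u_\ep-3\ep\,u_\ep^2u_{-\ep}+\ep\theta\,u_{-\ep}^3,\\
 \nu_\ep(a,b)=3\ep\rho\,c^2a_\ep+\eta\,a_{-\ep}^3+6a_\ep b_+b_-.
\end{gathered}
\end{equation}
On $V=T\ot T\ot W$ consider the trilinear form
\begin{equation}\label{eq:f}
\begin{aligned}
 f_{\theta,\rho}={}&\sum_\ep p_\ep\ot D\ot\nu_\ep(a,b)
      +\sum_\ep D\ot p_\ep\ot\nu_\ep(b,a)\\
   &+D\ot D\ot(c\wedge a_+\wedge a_--c\wedge b_+\wedge b_-)
    +\sum_{\ep,\delta}\frac{\rho+\ep\delta}{2}\,
        p_\ep\ot p_\delta\ot(c\wedge a_\ep\wedge b_\delta).
\end{aligned}
\end{equation}
Each term has an odd number of alternating factors, so $f_{\theta,\rho}$ is
alternating. Give $T$ and $W$ the symmetric bilinear forms $\la\ ,\ \ra$ with
Gram matrices $\diag(2,1,1)$ and $\diag(2,1,1,1,1)$, and give $V$ their
product. The contragredient $g^\dagger$ of $g$ is defined by
$\la gv,g^\dagger v'\ra=\la v,v'\ra$. Put $f=f_{\theta,\rho}$,
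$f'=f_{-\theta,-\rho}$, and
\[
 G=\{g\in\GL(V):g\text{ preserves }f,\ \ g^\dagger\text{ preserves }f'\}.
\]
Finally let $\sigma$ interchange the two factors $T$ and act on $W$ by
$\gamma\mapsto-\gamma$ and $\alpha_\ep\leftrightarrow\beta_\ep$.

\begin{theorem}\label{thm:sym}
The group $G$ contains the involution $\sigma$ and a Valentiner group
$\Gamma_2\cong3{\cdot}A_6$ acting on the last two tensor factors.
\end{theorem}

\begin{theorem}\label{thm:main}
The group $G$ is finite, perfect and irreducible, and
$G=\la\Gamma_2,\sigma\ra$. The quotient $R=G/\mu_3$ is simple. It contains
\begin{itemize}
\item an element of order three with centralizer $3^2\times A_6$;
\item an involution with centralizer $4{\cdot}L_3(4){:}2$;
\item a nonsplit extension $4^3{\cdot}L_3(2)$ of odd index.
\end{itemize}
Thus $R$ is a simple group of O'Nan type, of order
\[
 460\,815\,505\,920=2^9\cdot3^4\cdot5\cdot7^3\cdot11\cdot19\cdot31,
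\]
and $G$ is a nonsplit triple cover of it. An explicit automorphism of $G$
inverts $\mu_3$ and induces an outer automorphism of $R$.
\end{theorem}

\paragraph{The two symmetries.}
Invariance under $\sigma$ is visible in \eqref{eq:f}. For the Valentiner group
the space $T\ot W$ splits as $3+3+9$, and the form has two components that
need an argument. Characters show that invariants of these two types exist,
and a few linear equations locate them. The characteristic enters through
$5\rho^2=-1$ and through a coefficient $14$.

\paragraph{The centralizer strategy.}
Contracting $f$ with $f'$ on the fixed space of an element gives an operator
that commutes with its centralizer. For an element of order three the operator
has three distinct eigenvalues, which reduces the centralizer to a problem in
$\SL_3$. For an involution it recovers a square root of order four. The
$2$-local structure and simplicity follow by group theory.

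\paragraph{Results quoted.}
We use standard facts about the Hessian group \cite{AD}, $3{\cdot}A_6$ and
$L_3(4)$ \cite{ATLAS}, Blichfeldt's list of the finite subgroups of
$\SL_3(\mathbb C)$ \cite{Blichfeldt}, and the list of simple groups without
elements of order six (Theorem~\ref{thm:six}). The order and the nonsplitting
of $4^3{\cdot}L_3(2)$ come from Theorem~\ref{thm:onan}. None of these
presupposes that the O'Nan group exists. We do not reprove its uniqueness.

Sections~\ref{sec:form} and~\ref{sec:dual} prove Theorem~\ref{thm:sym} and
compute the contractions. Sections~\ref{sec:three} and~\ref{sec:two} determine
the two centralizers, and Section~\ref{sec:onan} completes the proof of
Theorem~\ref{thm:main}.

\section{The trilinear form and its Valentiner symmetries}\label{sec:form}
\subsection{Two cubics of the Hesse pencil}
Up to the order of the arguments, the nonzero values of $p_\ep$ on basis
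vectors are
\begin{equation}\label{eq:pvalues}
 p_\ep(v_0,v_0,v_\ep)=1,\qquad p_\ep(v_\ep,v_\ep,v_{-\ep})=-\ep,\qquad
 p_\ep(v_{-\ep},v_{-\ep},v_{-\ep})=\ep\theta.
\end{equation}
For a basis $e_0,e_1,e_2$ with coordinates $\xi_0,\xi_1,\xi_2$, write
$P_0=\xi_0^3+\xi_1^3+\xi_2^3$ and $P_1=6\xi_0\xi_1\xi_2$. The Heisenberg group
of this basis is generated by $\diag(1,\omega,\omega^2)$ and the cyclic shift.
It has order $27$. Its normalizer in $\SL_3(k)$ is the Hessian group, of order
$648$. This contains a quaternion group $Q_8$ that acts regularly on the
nontrivial elements of the Heisenberg group modulo $\mu_3$.

\begin{lemma}\label{lem:hesse}
There are a Heisenberg group $\cH\le\SL(T)$ and a primitive fourth root of
unity $i$ with the following properties.
\begin{enumerate}
\item The forms $D,p_+,p_-$ are a basis of the $\cH$-invariant trilinear
forms, and $q=\diag(1,i,-i)$ normalizes $\cH$.
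\item Every noncentral $e\in\cH$ has an eigenbasis $e_0,e_1,e_2$, with
$ee_0=e_0$, whose Heisenberg group is $\cH$ and in which $p_\ep$ is a nonzero
multiple of $P_0+\lambda_\ep P_1$. Here $\lambda_\ep=(-1+\ep r)/2$ for a
suitable square root $r$ of $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from a basis $e_j$ and its Heisenberg group. The invariant trilinear
forms are spanned by $\sum_j\xi_j\xi'_{j+d}\xi''_{j+2d}$ for $d\in\Z/3$, hence
by the determinant, $P_0$ and $P_1$. The Fourier matrix
$q=(\omega-\omega^2)^{-1}(\omega^{jl})$ lies in $Q_8$ and satisfies
\[
 P_0\circ q=-\frac{P_0+P_1}{\omega-\omega^2},\qquad
 P_1\circ q=-\frac{2P_0-P_1}{\omega-\omega^2}.
\]
Thus $P_0+\lambda_\ep P_1$ has eigenvalue $\ep i$, where
$i=-r/(\omega-\omega^2)$. In the coordinates $u_0=(\xi_1-\xi_2)/2$ and
$u_\ep=(\xi_1+\xi_2)/2-\lambda_\ep\xi_0$ one has
\[
 P_0+\lambda_\ep P_1=6u_0^2u_\ep+\ep r\,u_\ep^2u_{-\ep}+(2-\ep r)u_{-\ep}^3.
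\]
As $u_0\circ q=u_0$, the coefficient of $u_0^2$ gives
$u_\ep\circ q=\ep iu_\ep$.

Write the two cubics, up to scalars, as
$3u_0^2u_\ep+A_\ep u_\ep^2u_{-\ep}+B_\ep u_{-\ep}^3$. Rescaling the
coordinates gives $A_+$ and $B_+$ arbitrary nonzero values. It preserves
$A_+/A_-=-1$ and $B_+B_-/A_+A_-=-1/3$, and these are also the ratios for
$p_\pm$. This proves (1).

The group $Q_8$ permutes the two eigenlines of $q$ in the pencil, and it
conjugates every element of $\cH$ to a diagonal one. Transporting the basis
$e_j$ by $Q_8$ and renumbering it cyclically gives (2).
\end{proof}

\subsection{The two Valentiner modules}
Let $\Gamma=3{\cdot}A_6$. Its order is prime to seven, so its representations
over $k$ are described by its ordinary characters. It has two inequivalent
faithful modules $U_+$, $U_-$ of dimension three with the same central
character. Their characters differ only on elements of order divisible by
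five. The character table gives the following facts.
\begin{itemize}
\item There is a $\Gamma$-isomorphism $\iota:S^2U_+\to S^2U_-$.
\item The modules $S^3U_+$ and $S^3U_-$ are isomorphic and self-dual.
\item The module $U_+\ot U_-$ is irreducible.
\item The modules $\mathfrak{sl}(U_+)$ and $\mathfrak{sl}(U_-)$ are irreducible
and inequivalent.
\end{itemize}

A Sylow $3$-normalizer $K\cong3^{1+2}{:}4$ is maximal in $\Gamma$, and $U_\pm$
are isomorphic as $K$-modules. The subgroups of order $108$ of the Hessian
group that contain $\cH$ are conjugate. We may therefore identify both modules
with $T$ so that $K$ acts on each as $\cH\la q\ra$. Call such a pair of actions
on $T$, satisfying Lemma~\ref{lem:hesse}(1), a \emph{Valentiner datum} for
$\theta$.

A Sylow $2$-subgroup of $\Gamma$ is dihedral, so there is an involution $t$
inverting $q$, and $\Gamma=\la K,t\ra$. Having determinant one, it acts on
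$U_\pm$ by
\[
 tv_0=-v_0,\qquad tv_+=\zeta_\pm v_-,\qquad tv_-=\zeta_\pm^{-1}v_+ .
\]
Put $\kappa=\zeta_-/\zeta_+$. Since $U_+\not\cong U_-$, we have $\kappa\ne1$.
The \emph{parameter} of the datum is $\varrho=(\kappa+1)/(\kappa-1)$. It changes
sign when $U_+$ and $U_-$ are interchanged.

Identify $U_\ep$ with $T\ot\alpha_\ep$, and write
\[
 Z=T\ot W=U_+\oplus U_-\oplus X,\qquad X=T\ot\la\gamma,\beta_+,\beta_-\ra.
\]
An element $x=(n,y,w)=n\ot\gamma+y\ot\beta_++w\ot\beta_-$ of $X$ defines a
bilinear form on $U_+\times U_-$ by
\begin{equation}\label{eq:eval}
 x(u,u')=D(n,u,u')+p_+(y,u,u')+p_-(w,u,u').
\end{equation}
In terms of the matrix units $M_{jl}$, $j,l\in\{0,+,-\}$, formula
\eqref{eq:pvalues} gives
\begin{equation}\label{eq:units}
\begin{aligned}
 2M_{00}&=(0,v_+,v_-),&
 4M_{+-}&=(2v_0,-v_+,v_-),& 4M_{-+}&=(-2v_0,-v_+,v_-),\\
 2M_{0+}&=(v_-,v_0,0),& 2M_{+0}&=(-v_-,v_0,0),\\
 2M_{0-}&=(-v_+,0,v_0),& 2M_{-0}&=(v_+,0,v_0).
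\end{aligned}
\end{equation}
The vectors $(0,v_-,0)$ and $(0,0,v_+)$ give $-M_{++}+\theta M_{--}$ and
$-\theta M_{++}+M_{--}$, which are independent. Thus \eqref{eq:eval} identifies
$X$ with $(U_+\ot U_-)^*$, and $Z$ becomes a $\Gamma$-module. The group $\cH$
acts on the three components of $x$ separately, while
\begin{equation}\label{eq:actionX}
\begin{gathered}
 q(n,y,w)=(qn,-iqy,iqw),\\
 tM_{00}=M_{00},\quad tM_{+-}=\kappa M_{-+},\quad
 tM_{0+}=-\zeta_-^{-1}M_{0-},\quad tM_{-0}=-\zeta_+M_{+0}.
\end{gathered}
\end{equation}

\subsection{The mixed invariant}
Consider trilinear forms on $X\times X\times U_+$ that are alternating in the
first two arguments. By Lemma~\ref{lem:hesse}(1), \eqref{eq:actionX} and
$p_\ep\circ q=\ep ip_\ep$, the $K$-invariant ones are
\begin{equation}\label{eq:Psi}
\begin{aligned}
 \Psi(x,x',u)={}&l_1D(n,n',u)+l_2\bigl[D(y,w',u)+D(w,y',u)\bigr]\\
 &+l_3\bigl[p_+(n,y',u)-p_+(y,n',u)\bigr]
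  +l_4\bigl[p_-(n,w',u)-p_-(w,n',u)\bigr].
\end{aligned}
\end{equation}
The inclusion $\Lambda^2U_+\ot S^2U_-\subset\Lambda^2(U_+\ot U_-)$ and the
isomorphism $\Lambda^2U_+\cong U_+^*$ give an injection
\begin{equation}\label{eq:inject}
 \Hom(S^2U_+,S^2U_-)\longrightarrow\Lambda^2X^*\ot U_+^*,
\end{equation}
which is equivariant for $\SL(U_+)\times\SL(U_-)$. The image of $\iota$ is a
nonzero $\Gamma$-invariant.

\begin{lemma}\label{lem:mixed}
One has $\varrho=\pm2$. The $\Gamma$-invariant forms \eqref{eq:Psi} are the
multiples of the form with
\[
 (l_1,l_2,l_3,l_4)=\Bigl(\varrho,\ 1,\ -\frac{1+\varrho}2,\ \frac{1-\varrho}2\Bigr).
\]
\end{lemma}
\begin{proof}
Evaluate $\Psi$ on four triples and on their images under $t$, using
\eqref{eq:pvalues}, \eqref{eq:units} and \eqref{eq:actionX}:
\[
\begin{array}{lll}\toprule
 \text{triple}&\text{value}&\text{value on the image}\\\midrule
 (2M_{00},4M_{+-},v_0)&2(l_2-l_3-l_4)&-2\kappa(l_2+l_3+l_4)\\
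 (2M_{0+},2M_{-0},v_0)&-l_1-l_3+l_4&-\kappa^{-1}(l_1-l_3+l_4)\\
 (2M_{00},2M_{0+},v_+)&l_2+l_3-l_4&\kappa^{-1}(l_2+l_3-l_4)\\
 (4M_{-+},2M_{0+},v_+)&2l_1+l_2-3l_3-l_4&-\kappa^{-2}(-2l_1+l_2+l_3+3l_4)\\
 \bottomrule
\end{array}
\]
For an invariant form, the first three rows give
\[
 l_3+l_4=-\varrho l_2,\qquad l_1=\varrho(l_4-l_3),\qquad l_4-l_3=l_2.
\]
The solutions are the stated multiples. A nonzero invariant exists, so all of
them are invariant. The last row now reads
$\kappa^2(2\varrho+1)=2\varrho-1$. Substituting
$\kappa=(\varrho+1)/(\varrho-1)$ gives $5\varrho^2=-1$, that is,
$\varrho^2=4$ in $k$.
\end{proof}
From now on we label $U_\pm$ so that $\varrho=\rho$.

\subsection{The cubic invariant}
\begin{lemma}\label{lem:cubic}
The following cubic on $X$ is $\Gamma$-invariant:
\[
 \Phi=3\rho\bigl[p_+(n,n,y)-p_-(n,n,w)\bigr]
      +\eta\bigl[p_+(w,w,w)+p_-(y,y,y)\bigr]-6D(n,y,w).
\]
\end{lemma}
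\begin{proof}
The summands $\Lambda^3U_+\ot\Lambda^3U_-$ and $S^3U_+\ot S^3U_-$ of
$S^3(U_+\ot U_-)$ each contain an invariant. The $\Gamma$-invariant cubics
therefore form a space of dimension at least two. It suffices to find necessary
conditions that cut out a space of dimension at most two containing $\Phi$.

The $K$-invariant cubics are
\[
\begin{aligned}
 F={}&3d_1p_+(n,n,y)+3d_2p_-(n,n,w)+d_3p_+(w,w,w)+d_4p_-(y,y,y)\\
    &+3d_5p_+(y,y,w)+3d_6p_-(y,w,w)+6d_7D(n,y,w).
\end{aligned}
\]
The fixed space $X^q$ consists of the vectors $(nv_0,yv_+,wv_-)$, where $n,y,w$
now denote scalars. On it $F$ restricts to
\begin{equation}\label{eq:restrict}
 3d_1n^2y+3d_2n^2w+\theta d_3w^3-\theta d_4y^3-3d_5y^2w+3d_6yw^2+6d_7nyw,
\end{equation}
so the restriction determines $F$.

Put $s=w+y$ and $\tau=w-y$. The matrix entries on $X^q$ are $x_{00}=s$,
$x_{+-}=\tau+n$ and $x_{-+}=\tau-n$. By \eqref{eq:actionX}, $t$ acts on $X^q$ as
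a reflection with basic invariants
\[
 s,\qquad \ell=\rho\tau+n,\qquad Q=\tau^2-n^2.
\]
Its invariant cubics are spanned by $s^3,s^2\ell,s\ell^2,sQ,\ell^3,\ell Q$. The
part of \eqref{eq:restrict} that is odd in $n$ is a multiple of
$n(s^2-\tau^2)$. Hence a $\Gamma$-invariant cubic restricts to a combination of
\begin{equation}\label{eq:three}
 s^3,\qquad sQ,\qquad F_0=\ell^3+\ell Q-(3\rho^2+1)s^2\ell.
\end{equation}
Since $3\rho^2+1=-1$ and $\rho^2+1=5$,
\[
 F_0=\rho\,(6w^3-14w^2y+14wy^2-6y^3)+2\rho n^2(w-y)+4nyw.
\]
The restriction of $\Phi$ is $-2\rho(w^3-y^3)-3\rho n^2(w-y)-6nyw$. This equals
$2F_0$ in characteristic seven.

For the last condition, $t$ interchanges $M_{0+}$ and $M_{0-}$ with reciprocal
factors. If $F$ is invariant, then so is the linear form on $X^q$ given by
\[
 F(x,2M_{0+},2M_{0-})=(d_2-d_1)n+(d_1+d_5-d_7)y+(d_6-d_2+d_7)w.
\]
It is thus a combination of $s$ and $\ell$, which means
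\begin{equation}\label{eq:last}
 d_6-d_5-d_1-d_2+2d_7=2\rho(d_2-d_1).
\end{equation}
For $\Phi$ this reads $-2=-4\rho^2$, and it holds. The cubic restricting to $s^3$
has $d_5=-1$, $d_6=1$ and $d_1=d_2=d_7=0$, so it violates \eqref{eq:last}.
Conditions \eqref{eq:three} and \eqref{eq:last} therefore cut out a space of
dimension at most two, and this space contains $\Phi$.
\end{proof}

\subsection{Invariance of the form}
Let $\Gamma_2=1\ot\Gamma$ act on $V=T\ot Z$.
\begin{proposition}\label{prop:inv}
For every Valentiner datum for $\theta$ with parameter $\rho$, the group
$\Gamma_2$ and the involution $\sigma$ preserve $f_{\theta,\rho}$.
\end{proposition}
\begin{proof}
The map $\sigma$ interchanges the first two sums in \eqref{eq:f}. In the other
terms the sign of $c$ cancels the sign caused by exchanging $a$ and $b$.

Next, expand along the first tensor factor:
\begin{equation}\label{eq:split}
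 f=D\ot\varphi+p_+\ot\psi_++p_-\ot\psi_-.
\end{equation}
Here $\varphi$ is symmetric and $\psi_\pm$ are alternating on $Z$. By
\eqref{eq:f} their nonzero components are as follows.
\begin{itemize}
\item The form $\varphi$ is $\Phi$ on $X^3$. On $X\times U_+\times U_-$ it is the
evaluation \eqref{eq:eval}. We call this second component $\varphi_0$.
\item The form $\psi_\ep$ is $\eta D$ on $U_{-\ep}^3$. On $X\times X\times U_\ep$
it is \eqref{eq:Psi} with
\begin{equation}\label{eq:psicoef}
 (l_1,l_2,l_3,l_4)=\Bigl(\ep\rho,\ 1,\ -\frac{\rho+\ep}2,\ -\frac{\rho-\ep}2\Bigr).
\end{equation}
\end{itemize}
Evaluation and the determinants are $\Gamma$-invariant. Lemma~\ref{lem:cubic}
deals with $\Phi$, and Lemma~\ref{lem:mixed} with \eqref{eq:psicoef} for $\ep=+$.
Interchanging $U_+$ and $U_-$ transposes $x$, so it replaces $(n,y,w)$ by
$(-n,y,w)$ and $\rho$ by $-\rho$. The form of Lemma~\ref{lem:mixed} then becomes
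\eqref{eq:psicoef} for $\ep=-$.
\end{proof}

\section{The dual form and its contractions}\label{sec:dual}
\subsection{The contragredient datum}
A prime on $p_\ep$, $\psi_\ep$ or $\varphi_0$ indicates that $(\theta,\rho)$ is
replaced by $(-\theta,-\rho)$. For trilinear forms $F,F'$ on $T$ or on $Z$,
define the endomorphism $[F,F']$ by
\begin{equation}\label{eq:contract}
 \la[F,F']v,v'\ra=\sum_{j,l}F(v,o_j,o_l)\,F'(v',o_j^*,o_l^*),
\end{equation}
where $(o_j)$ and $(o_j^*)$ are dual bases. If $g$ preserves $F$ and $g^\dagger$
preserves $F'$, then $g$ commutes with $[F,F']$. In our bases $v_0^*=4v_0$ and
$\gamma^*=4\gamma$, and the other basis vectors are their own duals.

\begin{lemma}\label{lem:dualpencil}
The forms $D,p'_+,p'_-$ are a basis of the $\cH^\dagger$-invariant trilinear
forms. One has $[D,D]=1$ and $[p_\ep,p'_\ep]=4$. The other contractions between
the two bases vanish.
\end{lemma}
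\begin{proof}
In the basis dual to the $e_j$, the group $\cH^\dagger$ is again the Heisenberg
group, and $q^\dagger=q^{-1}$ is the inverse Fourier matrix. The symmetric
invariants therefore have a basis of two eigenvectors for $q$, with eigenvalues
$\pm i$. The one with eigenvalue $\ep i$, say $P$, involves only the three
monomials of $p_\ep$. Let $\pi_1,\pi_2,\pi_3$ be its values on the triples in
\eqref{eq:pvalues}. The operator $[p_\ep,P]$ is scalar by Schur's lemma. Its
diagonal entries are
\[
 4\pi_1,\qquad 2\pi_1-2\ep\pi_2,\qquad -\ep\pi_2+\ep\theta\pi_3.
\]
Thus $(\pi_1,\pi_2,\pi_3)$ is proportional to $(1,-\ep,-\ep\theta)$. So $P$ is a
multiple of $p'_\ep$, and $[p_\ep,p'_\ep]=4$. The value $[D,D]=1$ is immediate.
The remaining contractions are scalars with zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:dualpencil}, the contragredients of the two actions on $T$ form
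a Valentiner datum for $-\theta$. In it $\zeta_\pm$ is replaced by
$\zeta_\pm^{-1}$, so its parameter is $-\rho$. Let $x,x'\in X$, and regard $x'$ as
a bilinear form by means of $p'_\pm$. Then
\begin{equation}\label{eq:pairX}
 \sum_{j,l}x(v_j,v_l)\,x'(v_j^*,v_l^*)
 =\la n,n'\ra+4\la y,y'\ra+4\la w,w'\ra=4\la x,x'\ra.
\end{equation}
Hence the action on $Z$ defined by the contragredient datum is the contragredient
of the original action. By Proposition~\ref{prop:inv}, $\Gamma_2^\dagger$ and
$\sigma^\dagger=\sigma$ preserve $f'$.
\end{proof}

Write $\cH_2,q_2,t_2$ for the images of $\cH,q,t$ in $\Gamma_2$, and put
$z_2=q_2^2$. A subscript $1$ denotes the conjugate under $\sigma$. By
\eqref{eq:actionX},
\begin{equation}\label{eq:q1}
 \cH_1=\cH\ot1\ot1,\qquad q_1=q\ot1\ot\diag(1,-i,i,1,1).
\end{equation}
In particular $\cH_1$ and $q_1$ commute with $\Gamma_2$. The centres of $\Gamma_1$
and $\Gamma_2$ are both the scalar group $\mu_3$.

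\subsection{Contractions on fixed spaces}
\begin{lemma}\label{lem:Zcontract}
One has $[\psi_\ep,\psi'_{-\ep}]=0$. On the summands $U_\ep$, $U_{-\ep}$, $X$, the
operator $[\psi_\ep,\psi'_\ep]$ acts as $2,4,6$, and $[\varphi_0,\varphi_0']$ acts
as $3,3,1$.
\end{lemma}
\begin{proof}
All these operators commute with $\Gamma$, so they are scalar on the three
inequivalent summands. The forms $\psi_\ep$ and $\psi'_{-\ep}$ have no component in
common, which gives the first assertion.

On $U_{-\ep}$ the operator $[\psi_\ep,\psi'_\ep]$ is $\eta^2[D,D]=4$. On $U_\ep$ use
\eqref{eq:psicoef}. The products of the coefficients with their primed versions
are $-4,1,1,1$, because $(1-\rho^2)/4=1$. Each contracted $\gamma$ contributes a
factor $4$. The four terms of \eqref{eq:Psi} thus give
\[
 (-4)\cdot4^2\,[D,D]+2[D,D]+2\cdot4\,[p_+,p'_+]+2\cdot4\,[p_-,p'_-]=-64+2+32+32=2.
\]
The trace of a component on a summand is proportional to the number of its
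arguments in that summand. The trace on $X$ is therefore twice the trace on
$U_\ep$, and the scalar on $X$ is $12/9=6$.

By \eqref{eq:pairX}, $[\varphi_0,\varphi'_0]$ is $2\cdot4=1$ on $X$. Its three
traces agree, so it is $3$ on $U_\pm$.
\end{proof}

Let $g\in G$ have order prime to seven. The fixed spaces $V^g$ and $V^{g^\dagger}$
are dual to each other. Applying \eqref{eq:contract} to the restrictions of $f$
and $f'$ defines an operator $\Theta_g$ on $V^g$ that commutes with $C_G(g)$.

\begin{proposition}\label{prop:theta}
\begin{enumerate}
\item Let $e\in\cH_1$ be noncentral, so that $V^e=e_0\ot Z$. Then $\Theta_e$ has
three distinct eigenvalues, with eigenspaces $e_0\ot U_+$, $e_0\ot U_-$ and
$e_0\ot X$.
\item On $V^{z_1}$ one has $\Theta_{z_1}=5-q_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \eqref{eq:split} and Lemma~\ref{lem:Zcontract},
\[
 \Theta_e=\sum_\ep m_\ep[\psi_\ep,\psi'_\ep],\qquad
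 m_\ep=p_\ep(e_0,e_0,e_0)\,p'_\ep(e_0^*,e_0^*,e_0^*).
\]
Take the basis of Lemma~\ref{lem:hesse}(2) and its dual. The contraction of
$P_0+\lambda P_1$ with $P_0+\lambda'P_1$ is $1+2\lambda\lambda'$, and
$\lambda_+\lambda_-=-1/2$. So $[p_{-\ep},p'_\ep]=0$ shows that $p'_\ep$ is a multiple
of $P_0+\lambda_\ep P_1$ in the dual basis. Now $[p_\ep,p'_\ep]=4$ gives
\[
 m_\ep=\frac4{1+2\lambda_\ep^2}=\frac{4}{3-\ep r}=2+3\ep r.
\]
The eigenvalues are $2m_\ep+4m_{-\ep}=5+\ep r$ on $U_\ep$ and $6(m_++m_-)=3$ on $X$.
They are distinct because $r\notin\F_7$.

(2) By \eqref{eq:q1}, the space $V^{z_1}$ has dimension $21$ and is the sum of
$v_0\ot X$ and the four spaces $v_\pm\ot U_\pm$. The map $q_1$ is $1$ on $v_0\ot X$ and
$v_\ep\ot U_\ep$, and $-1$ on $v_{-\ep}\ot U_\ep$. These five modules for
$\la q_1\ra\times\Gamma_2$ are irreducible and inequivalent, so $\Theta_{z_1}$ is scalar
on each.

In the first tensor factor, multiply the value of a form on a basis triple by the
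value of the primed form on the dual triple. This gives the weights $2,1,3$ for the
triples in \eqref{eq:pvalues}, and the weight $4$ for $D$. The component $\Phi$ does not
contribute, since $D(v_0,v_0,v_0)=0$. Combining the weights with
Lemma~\ref{lem:Zcontract}, we obtain
\[
\begin{array}{lcccc}\toprule
 \text{summand}&\psi_\pm\text{ on }X\times X\times U_\pm&\psi_\pm\text{ on }U_\mp^3
   &\varphi_0&\text{sum}\\\midrule
 v_0\ot X&2\cdot6+2\cdot6&0&(4+4)\cdot1&4\\
 v_\ep\ot U_\ep&2\cdot2&(1+3)\cdot4&4\cdot3&4\\
 v_{-\ep}\ot U_\ep&0&(1+1)\cdot4&4\cdot3&6\\\bottomrule
\end{array}
\]
The last column is $5-q_1$.
\end{proof}

\section{The centralizer of an element of order three}\label{sec:three}
Every finitely generated subgroup of $\GL(V)$ is finite. Let $G_0$ be any finite
subgroup of $G$ containing $\Gamma_2$ and $\sigma$, and put $R_0=G_0/\mu_3$. We shall see
in Section~\ref{sec:onan} that $G_0=G$. Write
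\[
 E_j=\cH_j/\mu_3\cong3^2,\qquad \overline\Gamma_j=\Gamma_j/\mu_3\cong A_6.
\]
The elements $q_j,t_j,z_j,\sigma$ are identified with their images in $R_0$.

\begin{lemma}\label{lem:delta}
Let $\Delta\le\SL(U_+)\times\SL(U_-)$ be a finite group that contains $\Gamma$ and fixes
the line spanned by $\iota$. Then every element of $\Delta$ is an element of $\Gamma$ times a
pair of scalars.
\end{lemma}
\begin{proof}
Suppose that $(h_+,h_-)\in\Delta$ has order seven. It then fixes $\iota$. Write
$h_\pm=\exp N_\pm$ with $N_\pm^3=0$. The entries of
\[
 \iota\circ S^2\exp(\tau N_+)-S^2\exp(\tau N_-)\circ\iota
\]
are polynomials in $\tau$ of degree at most four. They vanish on $\F_7$, hence
identically. The linear term shows that the copies of $\mathfrak{sl}(U_+)$ and
$\mathfrak{sl}(U_-)$ in $\End(S^2U_+)$ have a nonzero element in common. This is impossible
for inequivalent irreducible $\Gamma$-modules.

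The image of $\Delta$ in $\SL(U_+)$ therefore has order prime to seven, and it lifts to
$\SL_3(\mathbb C)$. By Blichfeldt's list, a finite subgroup of $\SL_3(\mathbb C)$ containing
the Valentiner group is equal to it. After multiplying $(h_+,h_-)\in\Delta$ by an element of
$\Gamma$ we may thus assume $h_+=1$. Then $S^2h_-$ is scalar, and so is $h_-$.
\end{proof}

\begin{theorem}\label{thm:three}
For every $e\in E_1\setminus\{1\}$ one has $C_{R_0}(e)=E_1\times\overline\Gamma_2$. The same
holds with the indices interchanged.
\end{theorem}
\begin{proof}
Lift $e$ to $\cH_1$. An element of $G_0$ that centralizes $e$ modulo $\mu_3$ can be
multiplied by an element of $\cH_1$ so as to centralize $e$. It suffices to prove
$C_{G_0}(e)=\la e\ra\Gamma_2$.

Let $g\in C_{G_0}(e)$. Apply Proposition~\ref{prop:theta}(1) to $e$, $\omega e$ and
$\omega^2e$. It follows that $g$ preserves each of the nine spaces $e_j\ot U_\pm$ and
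$e_j\ot X$. Let $g_j$ be the map it induces on $Z\cong e_j\ot Z$.

The numbers $p_\ep(e_j,e_j,e_j)$, $p_\ep(e_0,e_1,e_2)$ and $D(e_0,e_1,e_2)$ are nonzero by
Lemma~\ref{lem:hesse}. Hence \eqref{eq:split} gives the following conditions.
\begin{enumerate}
\item Each $g_j$ has determinant one on $U_\ep$.
\item $D(g_0u,g_1u',g_2u'')=D(u,u',u'')$ for $u,u',u''\in U_\ep$.
\item $(g_jx)(g_lu,g_mu')=x(u,u')$ whenever $\{j,l,m\}=\{0,1,2\}$.
\item Each $g_j$ preserves $\psi_\ep$ on $X\times X\times U_\ep$.
\end{enumerate}
Equating two arguments in (2) shows that $g_0,g_1,g_2$ are proportional on $U_\ep$. Let
$h_\pm$ be the restrictions of $g_0$ to $U_\pm$. By (3), each $g_j$ acts on $X$ as a multiple of
the map induced by $(h_+,h_-)$. By (4), Lemma~\ref{lem:mixed} and \eqref{eq:inject}, the pair
$(h_+,h_-)$ fixes the line spanned by $\iota$.

Apply Lemma~\ref{lem:delta} to the group of all these pairs. After multiplication by an element
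of $\Gamma_2$, the map $g_j$ is a scalar $s_{j,\ep}$ on $U_\ep$ and a scalar $s_j$ on $X$.
Condition (4) gives $s_j^2s_{j,\ep}=1$, so $s_{j,+}=s_{j,-}$. Conditions (1) and (2) say that the
$s_{j,\ep}$ are cube roots of unity with $s_{0,\ep}s_{1,\ep}s_{2,\ep}=1$. Then (3) gives
$s_j=s_{j,\ep}$. Thus $g=\diag(s_0,s_1,s_2)\ot1$ lies in $\la e,\omega\ra$.

Conjugation by $\sigma$ interchanges the indices.
\end{proof}

We shall use two standard facts about a group $E\cong3^2$ acting on a finite group $N$. If $3$
divides $|N|$, then $E$ centralizes an element of order three in $N$. If not, then
\begin{equation}\label{eq:generation}
 N=\la C_N(e):1\ne e\in E\ra.
\end{equation}

\section{The centralizer of an involution}\label{sec:two}
Put $C=C_{R_0}(z_1)$ and $C_0=C_{R_0}(q_1)$. The centralizer of $z_1$ in
$\overline\Gamma_1\cong A_6$ is the dihedral group $\la q_1,t_1\ra$ of order eight.
Theorem~\ref{thm:three} therefore gives
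\begin{equation}\label{eq:CCe}
 C_C(e)=E_2\times\la q_1,t_1\ra,\qquad C_{C_0}(e)=E_2\times\la q_1\ra
 \qquad(1\ne e\in E_2).
\end{equation}

\subsection{The normal subgroup of order four}
\begin{lemma}\label{lem:normalq}
The group $\la q_1\ra$ is normal in $C$, and $C=C_0{:}\la t_1\ra$.
\end{lemma}
\begin{proof}
The preimage of $C$ is $C_{G_0}(z_1)$. Let $J$ be the kernel of its action on $V^{z_1}$. This
group embeds in $R_0$.

Let $1\ne e\in E_2$. By \eqref{eq:CCe}, the group $C_J(e)$ lies in $\cH_2\times\la q_1,t_1\ra$.
Both $\cH_2$ and $q_1$ can be read off on $V^{z_1}$: the first acts faithfully and the second
nontrivially. Every involution of $\la q_1,t_1\ra$ is conjugate to $z_1$ in $\Gamma_1$, so it has a
fixed space of dimension $21$. If it fixes $V^{z_1}$ pointwise, it equals $z_1$, since the two
commute. Hence $C_J(e)=\la z_1\ra$ for all $e$. It follows that $|J|$ is prime to three, and
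$J=\la z_1\ra$ by \eqref{eq:generation}.

By Proposition~\ref{prop:theta}(2), every $g\in C_{G_0}(z_1)$ commutes with $q_1$ on $V^{z_1}$.
Thus $[g,q_1]\in\la z_1\ra$, and $g$ normalizes $\la q_1\ra$. Finally $t_1$ inverts $q_1$.
\end{proof}

\subsection{The section \texorpdfstring{$L_3(4)$}{L3(4)}}
\begin{theorem}[Gordon \cite{Gordon}; Fletcher, Stellmacher and Stewart \cite{FSS}]\label{thm:six}
A nonabelian finite simple group without elements of order six is one of the groups $L_2(m)$,
$L_3(2^n)$, $U_3(2^n)$, $\mathrm{Sz}(2^n)$.
\end{theorem}

\begin{proposition}\label{prop:L34}
The group $L=C_0/\la q_1\ra$ is isomorphic to $L_3(4)$. In particular $|C|=161\,280$.
\end{proposition}
\begin{proof}
Regard $E_2\le\overline\Gamma_2$ as subgroups of $L$. By \eqref{eq:CCe}, $C_L(e)=E_2$ for every
nontrivial $e\in E_2$. The centre of a Sylow $3$-subgroup containing $E_2$ thus lies in $E_2$, so
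$E_2$ is itself a Sylow subgroup. In particular $L$ has no element of order six.

By \eqref{eq:generation}, every minimal normal subgroup of $L$ has order divisible by three. It
meets $E_2$ and therefore contains $\overline\Gamma_2$. So there is just one minimal normal subgroup
$L_0$. It is simple, since it has no element of order six.

Apply Theorem~\ref{thm:six}. Suzuki groups have order prime to three. The group $L_2(m)$ has Sylow
subgroup $3^2$ only for $m=9$. The groups $L_3(m)$ and $U_3(m)$, with $m=2^n\ge4$, have cyclic Sylow
$3$-subgroups unless $3$ divides $m-1$ or $m+1$, respectively. In those cases a torus of order
$(m\mp1)^2/3$ contains an element of order three, so this order divides nine. Hence $L_0$ is $A_6$
or $L_3(4)$.

Suppose that $L_0\cong A_6$. Then $\overline\Gamma_2=(\overline\Gamma_2\times\la q_1\ra)'$ is normal
in $C$. So $t_1$ normalizes $\Gamma_2$ and preserves $T\ot X$, the sum of the irreducible
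$\Gamma_2$-submodules of dimension nine. The group $\Gamma_1=\la\cH_1,q_1,t_1\ra$ then preserves
$T\ot X$. Conjugating by $\sigma$, we find that $\Gamma_2$ preserves
\[
 \sigma(T\ot X)\cap(T\ot X)=T\ot T\ot\gamma.
\]
This contradicts the irreducibility of $X$. Thus $L_0\cong L_3(4)$.

The group $N_L(E_2)/E_2$ acts freely on the eight nontrivial elements of $E_2$, and
$N_{L_0}(E_2)$ already has order $72$. The Frattini argument gives $L=L_0$.
\end{proof}

\subsection{The subgroup \texorpdfstring{$4^3{\cdot}L_3(2)$}{4\^{}3.L3(2)}}
In $L_3(4)$ the centralizer of an element of order four is $(\Z/4)^2$. The normalizer of this
centralizer is a Borel subgroup, of order $192$, whose Sylow $2$-subgroup centralizes the
involutions of $(\Z/4)^2$.

\begin{proposition}\label{prop:alperin}
Put $A=C_{R_0}(q_1,q_2)$. Then $A\cong(\Z/4)^3$, and $N_{R_0}(A)/A$ acts as the full group $L_3(2)$
on $\Omega=\Omega_1(A)$, faithfully. A Sylow $2$-subgroup $S$ of $N_C(A)$ is a Sylow subgroup of
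$R_0$ and satisfies $N_{R_0}(S)\le C$. The group $C_0$ is perfect.
\end{proposition}
\begin{proof}
By \eqref{eq:q1} and its conjugate under $\sigma$, the trace of $q_1^jq_2$ on $V$ is $9$ for $j=0$
and $1$ for $j=1,2,3$. So $q_2$ is not conjugate to any other element of $q_2\la q_1\ra$. It follows
that $A$ is the full preimage of $C_L(q_2)\cong(\Z/4)^2$, and $|A|=64$. The subgroup
$\la q_1,q_2\ra$ is central in $A$ with cyclic quotient, so $A$ is abelian. By its definition $A$ is
then self-centralizing.

Let $B=N_{C_0}(A)$, the preimage of a Borel subgroup, of order $768$. An element $g_3\in B$ of order
three acts without fixed points on $A/\la q_1\ra$, because $L$ has no element of order six. Hence
\[
 A=\la q_1\ra\times[A,g_3]\cong(\Z/4)^3.
\]

A Sylow $2$-subgroup $S_0$ of $B$ has order $256$ and centralizes $z_2$ modulo $\la q_1\ra$. If it
centralized $z_2$, it would normalize $\la q_2\ra$, by Lemma~\ref{lem:normalq} conjugated by $\sigma$.
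A subgroup of order $128$ would then lie in $A$, which is impossible. So $S_0$ conjugates $z_2$ to
$z_1z_2$. The element $g_3$ permutes the three nontrivial cosets of $\la z_1\ra$ in $\Omega$
cyclically. Thus $B$ is transitive on the six elements of $\Omega\setminus\la z_1\ra$.

The involution $\sigma$ normalizes $A$ and moves $z_1$. Therefore $N_{R_0}(A)$ is doubly transitive
on the seven involutions of $A$. Its image in $\GL(\Omega)\cong L_3(2)$ has order divisible by $42$,
so it is the whole group. The element $t_1$ inverts $q_1$ and centralizes $q_2$. The stabilizer of
$z_1$ is thus $N_C(A)=B\la t_1\ra$, of order $1536$. This gives $|N_{R_0}(A)|=7\cdot1536=64\cdot168$,
and the action of $N_{R_0}(A)/A$ is faithful.

The group $S$ has order $2^9$, so it is a Sylow subgroup of both $C$ and $N_{R_0}(A)$. Its centre
lies in $A$. A Sylow $2$-subgroup of $L_3(2)$ fixes exactly one nonzero vector, so $z_1$ is the only
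involution in $Z(S)$. Hence $N_{R_0}(S)\le C$, and $S$ is a Sylow subgroup of $R_0$.

Finally, the transitivity of $B$ gives $[\Omega,B]=\Omega$. Squaring identifies $A/\Omega$ with
$\Omega$, and $\Omega$ is the Frattini subgroup of $A$, so $[A,B]=A$. Thus $q_1\in C_0'$, and $C_0$
is perfect.
\end{proof}

\section{The O'Nan group}\label{sec:onan}
\subsection{Simplicity}
\begin{theorem}\label{thm:simple}
The group $R_0$ is nonabelian simple.
\end{theorem}
\begin{proof}
Let $1\ne N\lhd R_0$. The group $E_1\times\overline\Gamma_2$ has no nontrivial normal subgroup of
order prime to three. By Theorem~\ref{thm:three} and \eqref{eq:generation}, the order of $N$ is
therefore divisible by three.

The group $E=E_1\times E_2$ is self-centralizing, again by Theorem~\ref{thm:three}. It contains the
centre of any Sylow $3$-subgroup containing it, so $N\cap E\ne1$. The element $z_1$ inverts $E_1$ and
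centralizes $E_2$, and $\sigma$ interchanges the two factors. Hence $N$ meets both $E_1$ and $E_2$,
and it contains the simple groups $\overline\Gamma_1$ and $\overline\Gamma_2$.

Now $N\cap C_0$ contains $q_1$ and $\overline\Gamma_2$, so it equals $C_0$ by
Proposition~\ref{prop:L34}. As $t_1\in N$, we have $C\le N$. In particular $N$ contains the Sylow
subgroup $S$, and the Frattini argument gives $R_0=N\,N_{R_0}(S)=N$.
\end{proof}

\subsection{The order and the full stabilizer}
Up to isomorphism there are two extensions of $(\Z/4)^3$ by $L_3(2)$ in which $L_3(2)$ acts
faithfully on the involutions, one split and one nonsplit \cite{Alperin}.

\begin{theorem}[O'Nan \cite{ONan}; Gorenstein and Harris \cite{GH} in the split case]\label{thm:onan}
Let $Y$ be a finite simple group whose Sylow $2$-subgroups are isomorphic to those of one of these
extensions. In the split case $Y$ is the Higman--Sims group. In the nonsplit case
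$|Y|=460\,815\,505\,920$.
\end{theorem}

A simple group in the second case is said to be of \emph{O'Nan type}. The existence problem left by
this theorem is whether the second case occurs.

\begin{proposition}\label{prop:full}
The group $R_0$ is of O'Nan type, and $G=G_0=\la\Gamma_2,\sigma\ra$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:onan} applies by Proposition~\ref{prop:alperin} and Theorem~\ref{thm:simple}. The
order of $R_0$ is divisible by $|E|=3^4$. The order $44\,352\,000$ of the Higman--Sims group is not.
So the extension $N_{R_0}(A)$ is nonsplit, and $R_0$ is of O'Nan type.

The resulting order does not depend on the choice of $G_0$. For any $g\in G$, the finite groups
$\la\Gamma_2,\sigma\ra$ and $\la\Gamma_2,\sigma,g\ra$ thus have the same order and are equal.
\end{proof}

\subsection{The outer automorphism}
\begin{lemma}\label{lem:outer}
The group $G$ has an automorphism that inverts $\mu_3$.
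\end{lemma}
\begin{proof}
Let $\xi$ be a primitive eighth root of unity. Let $d_\xi$ be the diagonal substitution
\[
 u_\ep\mapsto\xi^\ep u_\ep\ \text{ in both factors }T,\qquad
 a_\ep\mapsto\xi^{-\ep}a_\ep,\qquad b_\ep\mapsto\xi^{-\ep}b_\ep,
\]
fixing $u_0$ and $c$. It sends $p_\ep$ to $\xi^\ep p'_\ep$. It multiplies $\nu_\ep$ by $\xi^{-\ep}$ and
changes the sign of $\eta$ in it. Hence $f_{\theta,\rho}\circ d_\xi=f_{-\theta,\rho}$. Also
$d_\xi^\dagger=d_{\xi^{-1}}$.

Let $j$ be the substitution
\[
 u_\ep\mapsto\ep u_{-\ep}\ \text{ in the first factor},\qquad
 a_\ep\mapsto\ep a_{-\ep},\qquad b_\ep\mapsto-b_\ep,
\]
fixing the other coordinates. In the first factor it fixes $D$ and sends $p_\ep$ to $\ep p_{-\ep}$.
Comparing the terms of \eqref{eq:f} gives $f_{\theta,\rho}\circ j=f_{\theta,-\rho}$. Also
$j^\dagger=j$.

These identities hold for all signs of $\theta$ and $\rho$. So $\pi=d_\xi j$ and $\pi^\dagger$ both
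interchange $f$ and $f'$. The map $g\mapsto\pi^{-1}g^\dagger\pi$ is therefore an automorphism of $G$,
and it inverts the scalars.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Finiteness, generation, simplicity and the order are given by Theorem~\ref{thm:simple} and
Proposition~\ref{prop:full}. The three local subgroups are those of Theorem~\ref{thm:three},
Lemma~\ref{lem:normalq}, and Propositions~\ref{prop:L34} and~\ref{prop:alperin}. Since $\mu_3=\cH_1'$
and $R$ is simple, $G$ is perfect. In particular the cover does not split.

The summands $T\ot U_\pm$ and $T\ot X$ are irreducible and inequivalent under $\cH_1\Gamma_2$. The
involution $\sigma$ interchanges $T\ot U_\pm$ with subspaces of $T\ot X$, so $V$ is irreducible.

Suppose that the automorphism of Lemma~\ref{lem:outer} induced an inner automorphism of $R$. Composing
it with an inner automorphism of $G$, we would obtain an automorphism that is trivial on $R$ and inverts
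$\mu_3$. But an automorphism of a perfect group that is trivial modulo the centre is trivial. The induced
automorphism of $R$ is therefore outer.
\end{proof}

\section*{Related constructions and historical notes}
Building an invariant tensor from one local subgroup and then verifying one more symmetry is the method of
Griess's construction of the Monster \cite{Griess}. Identifying the full stabilizer of the tensor through a
centralizer goes back to Tits's treatment of that construction \cite{Tits}. Here the local subgroup is
$3$-local. Its choice was guided by the known subgroups $(3^2{:}4\times A_6){\cdot}2$ and
$3^4{:}2^{1+4}D_{10}$ of the O'Nan group \cite{ONan,ATLAS}, although their occurrence is not assumed in any
proof. The geometry of the Hesse pencil and the Hessian group is surveyed in \cite{AD}.

Characterizations of the O'Nan group by the centralizer $3^2\times A_6$ were given by G\"ulo\u{g}lu, under a
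hypothesis on standard subgroups \cite{Guloglu}, and by Syskin \cite{Syskin}. We do not use them.
Section~\ref{sec:two} reaches O'Nan's original hypothesis directly from the two forms.

In two respects the present account is less complete than the treatment of the Rudvalis group in
\cite{HohnRu}. The order is taken from O'Nan's theorem and is not counted inside the model. Also, $G$ is
described as the stabilizer of a pair of tensors, and we have not examined the stabilizer of $f$ alone. The
uniqueness of a simple group of O'Nan type is a separate question, settled with computer assistance in
\cite{Andrilli,Soicher}.

\end{document}
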